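\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}

\title{\textbf{Two Rounds Suffice}: A Short Proof of the\\ SAFFRON Group Testing Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In group testing, $K$ defective items are hidden among $n$, and a test on a pool of items reveals whether the pool contains a defective one. The main theorem of Lee, Pedarsani and Ramchandran states that their non-adaptive scheme SAFFRON finds $(1-\eps)K$ defective items with $6C(\eps)K\log_2 n$ tests, in time $\Oh(K\log n)$, with failure probability $\Oh(K/n^2)$. For example, $C(10^{-6})=11.36$.

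We give a short proof, for the same scheme and the same constants, without density evolution. The first two decoding rounds already recover enough items, and they can be analyzed by removing one defective item and putting it back. Our failure bound is $\Oh(K/n^2)+e^{-\Omega(K)}$, which is the stated bound once $K$ exceeds a constant multiple of $\log n$. The second term cannot be dropped: the stated bound is false for SAFFRON when $K=o(\log n)$. To cover this range too, we show in a few lines that a variant of non-adaptive binary splitting finds \emph{all} defective items, for \emph{every} $K$, with $16K\log_2 n$ tests, time $\Oh(K\log n)$ and failure probability at most $2/n^2$.
\end{abstract}

\section{Introduction}
Group testing asks for the $K$ defective members of a population of $n$ items. Any pool of items may be tested, and the outcome tells whether the pool contains a defective item. One wants few tests, and a decoder whose running time is comparable to the number of tests.

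The problem goes back to Dorfman's work on blood screening \cite{dorfman}; see \cite{ajs} for its history and applications. Lee, Pedarsani and Ramchandran \cite{saffron} brought sparse-graph codes to it. Their scheme, SAFFRON, recovers all but an $\eps$-fraction of the defective items with $\Oh(K\log n)$ tests and decoding time, and it comes with explicit constants. This paper gives a simpler proof of their main result, \cite[Theorem~4.1]{saffron}.

\subsection{Our Contributions}
The proof in \cite{saffron} follows the decoder to its fixed point. It derives a density evolution recursion and approximates its limit. It then refers to \cite{phasecode} for three further steps: convergence of the recursion, tree-likeness of neighborhoods of any constant depth, and concentration of the number of recovered items.

Our starting observation is that the published constants leave room to stop early. They are chosen so that $\eps\approx\tau^{d-1}$, where $d$ is the left degree of the graph and $\tau\approx0.3$, while the fraction of items missed is about $\tau^{d}$. The spare factor $\tau$ pays for ignoring every round after the second. This leads to the following results.
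\begin{enumerate}[(i)]
\item We prove the theorem for SAFFRON itself by computing three expectations (Theorem~\ref{thm:main}). The only outside result used is McDiarmid's inequality. We need no degree distribution, recursion, fixed point or tree-like neighborhood lemma.
\item The failure probability in Theorem~\ref{thm:main} contains a term $e^{-\Omega(K)}$ that is missing from \cite{saffron}. It matters only for $K=\Oh(\log n)$, and we show that it is necessary (Proposition~\ref{prop:lower}).
\item For a different design, we prove the guarantee as printed, for every $K$ and even with exact recovery (Theorem~\ref{thm:split}). This proof is independent of the first. A reader who wants only the existence of a scheme with the stated guarantees needs nothing else.
\end{enumerate}

\subsection{Related Works}
The design and decoder of Section~\ref{sec:scheme}, the argument against false declarations, and the use of a code against noise all come from \cite{saffron}. We reprove what we use. Vem, Janakiraman and Narayanan \cite{vem} restate the theorem and extend it to graphs that are regular on both sides, again by density evolution. Removing and reinserting one node is the familiar idea of the cavity method \cite{mm}, and bounded differences are a standard tool for sparse-graph codes \cite{ru}.

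The simplest earlier treatment that we know is that of Aldridge, Johnson and Scarlett \cite[Section~5.4]{ajs}. They sketch a coupon-collector argument for a singleton-only design, with success probability tending to one. This gives neither the stated failure bound nor the theorem for the SAFFRON matrix. With the parameters for $\eps=10^{-6}$, singletons alone miss about $0.6\%$ of the defective items.

Non-adaptive binary splitting is due to Price and Scarlett \cite{ps} and to Cheraghchi and Nakos \cite{cn}, who obtain exact recovery with $\Oh(K\log n)$ tests and time. They bound the size of a tree search, by branching processes and by counting subtrees respectively, and then filter a list of candidates with further tests. The failure bound in \cite{ps} is $\Oh(K^{-c})$, with a remark on improving it to $e^{-\Omega(K)}+\Oh(n^{-c})$. Wang, Gabrys and Guruswami \cite{wgg} use generating functions to obtain $5K^{-3}+e^{-K}+n^{-K}$ with $16K\log_2n$ tests, and go on to reduce the constant $16$. Theorem~\ref{thm:split} uses the same algorithm with every leaf prolonged into a path; a similar device appears in the noisy scheme of Price, Scarlett and Tan \cite{pst}. This removes the candidate list from the analysis and leaves two union bounds, the second of which is a short form of the tree counts in \cite{ps,cn}.

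\subsection{Paper Organization}
Section~\ref{sec:problem} fixes the model, and Section~\ref{sec:scheme} describes SAFFRON. Section~\ref{sec:main} proves the main theorem and then treats small $K$. Section~\ref{sec:noise} carries the proof over to noisy tests.

\section{Group Testing Problem and Overview of the Main Results}\label{sec:problem}
As in \cite{saffron}, we take $n=2^L$ with $L\ge1$. The items are the elements of $[n]=\{1,\dots,n\}$, and $\bb_v\in\{0,1\}^L$ is the binary representation of $v-1$. An arbitrary fixed set of $K\ge1$ items is defective, and $K$ is known. A test is a subset of $[n]$, and it is positive if it contains a defective item. All tests are chosen in advance, and probabilities refer to this random choice. The decoder has the design in look-up tables and runs on a unit-cost machine with words of $\Oh(\log n)$ bits. Implied constants may depend on $\eps$.

Informally, we prove the following.

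\begin{theorem}[Informal]
Fix a small $\eps>0$, and let $C(\eps)$ be the constant of \cite{saffron}. For all $K\le n$, at most $6C(\eps)K\log_2n$ non-adaptive tests and $\Oh(K\log n)$ decoding time suffice to find at least $(1-\eps)K$ defective items, and no other item, with probability $1-\Oh(K/n^2)$. SAFFRON achieves this when $K$ is at least a suitable constant times $\log n$. Binary splitting achieves it for every $K$.
\end{theorem}

We use \emph{McDiarmid's inequality} \cite{mcdiarmid} in the following form. Let $Y$ be a function of $k$ independent random variables, and suppose that changing any one of them changes $Y$ by at most $\Delta$. Then for $t>0$, each of $\Pr(Y\ge\E Y+t)$ and $\Pr(Y\le\E Y-t)$ is at most $\exp(-2t^2/(k\Delta^2))$.

\section{The SAFFRON Scheme}\label{sec:scheme}
The scheme has two constant parameters, an integer $d\ge2$ and a real number $C\ge1$. There are $M=\lfloor CK\rfloor$ \emph{right nodes}, or simply \emph{nodes}. Each item $v$ receives a uniformly random set $N(v)$ of $d$ nodes and a uniformly random check string $\bs_v\in\{0,1\}^{2L}$, all independently. Its \emph{label} is $\bw_v=(\bb_v,\bs_v)$. Its \emph{signature} is $(\bw_v,\overline{\bw_v})\in\{0,1\}^{6L}$, where the bar denotes bitwise complement.

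Each node $c$ carries $6L$ tests. The $i$th of them contains the items $v$ with $c\in N(v)$ whose signature has a $1$ in position $i$. Up to the order of its rows, this is the matrix of \cite{saffron}, and it has at most $6CK\log_2n$ rows.

Let $\G$ be the bipartite graph that joins each \emph{defective} item $v$ to the nodes of $N(v)$. A node is \emph{empty}, a \emph{singleton} or a \emph{doubleton} if its degree in $\G$ is $0$, $1$ or $2$. The outcome vector at a node is the bitwise OR of the signatures of its neighbors in $\G$. We write its two halves as $(\bz,\bz')$.

\subsection{Singletons}
Every signature has weight $3L$, and distinct items have distinct signatures. So a node's outcome vector has weight $3L$ exactly when the node is a singleton, and then $\bz$ is the label of its item. The decoder begins by declaring all these items defective.

\subsection{Doubletons}
The decoder next processes each declared item $v$ once, including the items declared along the way. At each node of $N(v)$ it \emph{unmasks} $v$, by forming the word $\bw$ with
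\[
w_i=\begin{cases} z_i & \text{if } (\bw_v)_i=0,\\ 1-z'_i & \text{if } (\bw_v)_i=1.\end{cases}
\]
The first $L$ bits of $\bw$ name an item $u$, and the decoder declares $u$ if $\bw=\bw_u$. Unmasking reads only tests that do not contain $v$. Hence at a doubleton shared by $v$ and $u$ it returns $\bw_u$, and $u$ is declared.

The decoder stops when it has processed all declared items or has declared $K$ items. (In \cite{saffron} it also skips nodes that are already resolved or contain two declared items. The proof below holds with or without this shortcut.)

Call a defective item \emph{easy} if it lies in a singleton, or shares a doubleton with an item that lies in a singleton. Call it \emph{hard} otherwise. The easy items are those that the first two rounds are sure to find.

\begin{lemma}\label{lem:decoder}
The decoder runs in time $\Oh(K\log n)$. With probability at least $1-dK/n^2$, it declares every easy item and no non-defective item.
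\end{lemma}
\begin{proof}
There are $M$ weight checks and at most $dK$ unmaskings. Each takes time $\Oh(L)$ when the declared items are kept in a binary trie.

The first false declaration, if there is one, comes from unmasking a defective item $v$ at a node $c\in N(v)$. Condition on $\G$ and on the check strings of the defective items. This fixes the word $\bw$ for each of the $dK$ such pairs $(v,c)$. If $\bw$ names a non-defective item $u$, then $\bs_u$ is still uniform, so $\bw=\bw_u$ with probability $2^{-2L}=n^{-2}$. A false declaration therefore has probability at most $dK/n^2$. If there is none, the two decoding rules find every easy item.
\end{proof}

This running time holds even when outcomes and labels are handled one bit at a time. In that sense it is order-optimal, since the indices to be output occupy $\Omega(K\log n)$ bits.

\section{Main Results}\label{sec:main}
Put
\begin{equation}\label{eq:r}
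\la=\frac dC,\qquad a=e^{-\la},\qquad b=\la a\bigl(1-(1-a)^{d-1}\bigr),\qquad r=1-a-b .
\end{equation}

\begin{theorem}\label{thm:main}
Let $0<\eps<1$, and suppose that $r^d<\eps$. There are constants $\gamma>0$ and $K_0$, depending only on $d$, $C$ and $\eps$, such that the following holds for all $n\ge K\ge K_0$. SAFFRON uses at most $6CK\log_2n$ tests, decodes in time $\Oh(K\log n)$, and outputs at least $(1-\eps)K$ defective items and no other item with probability at least
\[
1-dK/n^2-e^{-\gamma K}.
\]
This is $1-\Oh(K/n^2)$ when $K\ge(2/\gamma)\ln n$. The condition $r^d<\eps$ holds
\begin{enumerate}[(a)]
\item for every column of Table~\ref{tab};
\item for every $\eps$, with $C=d=\max\{4,\lceil\ln(1/\eps)\rceil\}$;
\item for every sufficiently small $\eps$, with the optimized parameters of \cite{saffron}. These minimize $C=d/\la$ subject to $\tau(\la)^{d-1}=\eps$, where $\tau(\la)=1-(1+\la)e^{-\la}$.
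\end{enumerate}
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|c|c|}
\hline
$\eps$ & $10^{-3}$ & $10^{-4}$ & $10^{-5}$ & $10^{-6}$ & $10^{-7}$ & $10^{-8}$ & $10^{-9}$ & $10^{-10}$\\ \hline
$C(\eps)$ & 6.13 & 7.88 & 9.63 & 11.36 & 13.10 & 14.84 & 16.57 & 18.30\\ \hline
$d$ & 7 & 9 & 10 & 12 & 14 & 15 & 17 & 19\\ \hline\hline
$r$, rounded up & 0.353 & 0.334 & 0.286 & 0.289 & 0.292 & 0.269 & 0.275 & 0.279\\ \hline
$\eps^{1/d}$, rounded down & 0.372 & 0.359 & 0.316 & 0.316 & 0.316 & 0.292 & 0.295 & 0.297\\ \hline
\end{tabular}
\caption{The constants of \cite{saffron} (first three rows), and the check that $r^d<\eps$.}
\label{tab}
\end{table}

\begin{proof}
By Lemma~\ref{lem:decoder}, it suffices to bound the number of hard items. Call a singleton \emph{spare} if its item lies in another singleton too. We follow three counts in $\G$:
\[
Z=\#\{\text{empty nodes}\},\qquad S=\#\{\text{spare singletons}\},\qquad X=\#\{\text{hard items}\}.
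\]
Their distribution does not depend on $n$. All limits are taken as $K\to\infty$, so that $dK/M\to\la$.

\medskip\noindent\emph{Concentration.}
Add a new item $v$, with any set $N(v)$, to any graph of left degree $d$. Call an old item \emph{touched} if, before the addition, it lies in a singleton or doubleton that belongs to $N(v)$. At most $2d$ items are touched. An untouched old item has the same singletons and doubletons before and after, since each of its nodes in $N(v)$ already had degree at least three.

It follows that $Z$ changes by at most $d$, and $S$ by at most $d(2d+1)$. An old item can switch between easy and hard only if it is touched or shared a doubleton with a touched item, so $X$ changes by at most $1+2d+2d^2$. All three bounds are at most $4d^2$. Redrawing one set $N(v)$ is a removal followed by an addition. So McDiarmid's inequality, with $\Delta=8d^2$, gives
\begin{equation}\label{eq:conc}
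\Pr\bigl(|Y-\E Y|\ge\delta K\bigr)\le2\exp\bigl(-\delta^2K/(32d^4)\bigr)
\qquad\text{for } Y\in\{Z,S,X\} \text{ and } \delta>0 .
\end{equation}

Now fix a defective item $v$. Let $\G'$ be $\G$ with $v$ removed, and let $Z'$ and $S'$ be its counts. The set $N(v)$ is independent of $\G'$, and $Z',S'$ are within $4d^2$ of $Z,S$.

\medskip\noindent\emph{Empty nodes.}
We have $\E Z/M=(1-d/M)^K\to a$. By \eqref{eq:conc}, $Z'/M\to a$ in probability.

\medskip\noindent\emph{Spare singletons.}
The singletons of $v$ in $\G$ are the nodes of $N(v)$ that are empty in $\G'$. Their number $B$ counts the empty nodes in $d$ draws without replacement, and the proportion of empty nodes tends to $a$. So $B$ converges in distribution to $\mathrm{Binomial}(d,a)$. The item $v$ has $B$ spare singletons, except that it has none when $B=1$. By symmetry among the defective items,
\[
\frac{\E S}{M}=\frac KM\bigl(\E B-\Pr(B=1)\bigr)\longrightarrow\frac{\la}{d}\bigl(da-da(1-a)^{d-1}\bigr)=b .
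\]
By \eqref{eq:conc}, $S'/M\to b$ in probability.

\medskip\noindent\emph{Hard items.}
The probability that $v$ shares two nodes with some other defective item is at most $K\binom d2(d/M)^2\to0$. Suppose that this does not happen. If $N(v)$ contains an empty node of $\G'$, then $v$ lies in a singleton of $\G$. If $N(v)$ contains a spare singleton of $\G'$, with item $u$, then $v$ shares a doubleton with $u$, and $u$ keeps its other singleton. In both cases $v$ is easy. To be hard, $v$ must therefore avoid all of these $Z'+S'$ nodes, so
\[
\frac{\E X}{K}=\Pr(v\text{ is hard})\le\E\left[\Bigl(1-\frac{Z'+S'}{M}\Bigr)^{d}\right]+o(1)\longrightarrow(1-a-b)^d=r^d .
\]
Take $\delta=(\eps-r^d)/2$. For large $K$ we have $\E X\le(\eps-\delta)K$, and \eqref{eq:conc} gives
\begin{equation}\label{eq:hard}
\Pr(X>\eps K)\le e^{-\gamma K},\qquad \gamma=\delta^2/(64d^4).
\end{equation}
This proves the recovery guarantee.

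\medskip\noindent\emph{The constants.}
For (a), compare the last two rows of Table~\ref{tab}. For (b), $\la=1$ and $d\ge4$ give $r\le1-2/e+(1-1/e)^3/e<0.358<1/e$.

For (c), let $\ell=\ln(1/\eps)\ge2$. The function $\tau$ increases from $0$ to $1$. The choice $d=\lceil\ell\rceil+1$ has $\tau(\la)\ge1/e>\tau(1)$, hence $\la>1$, so the minimum of $d/\la$ is at most $2\ell$. Every feasible pair has $d>\ell/\ln(1/\tau(\la))$, so a minimizer satisfies $\la\ln(1/\tau(\la))\ge1/2$. The left side tends to $0$ as $\la\to0$ and as $\la\to\infty$. Thus, as $\eps\to0$, the minimizing $\la$ stays in a compact subset of $(0,\infty)$, and $d\to\infty$. Writing $\tau=\tau(\la)$, which is bounded away from $0$ and $1$, we obtain
\[
\frac{r^d}{\eps}=\tau\left(1+\frac{\la a(1-a)^{d-1}}{\tau}\right)^{d}=\tau\,(1+o(1))<1 .\qedhere
\]
\end{proof}

\subsection{A Variant for Every $K$: Binary Splitting}
We first show that no analysis of SAFFRON can remove the exponential term from Theorem~\ref{thm:main}.

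\begin{proposition}\label{prop:lower}
If $K\ge2d$, then SAFFRON outputs nothing with probability at least $(3eC)^{-dK}e^{-K}$. In particular, if also $K=o(\log n)$, its failure probability is $n^{-o(1)}$, which is not $\Oh(K/n^2)$.
\end{proposition}
\begin{proof}
Let $t=\lfloor K/2\rfloor$, so that $d\le t\le M$ and $t/M\ge1/(3C)$. All defective items choose their nodes among the first $t$ with probability $\bigl(\binom td/\binom Md\bigr)^K\ge(t/(eM))^{dK}\ge(3eC)^{-dK}$. Condition on this, and pick one uniformly random node from each of their sets. These picks are independent and uniform on $[t]$. So two fixed disjoint groups of $t$ defective items both cover $[t]$ with probability at least $(t!/t^t)^2\ge e^{-K}$. In that event there is no singleton, and the decoder never starts.
\end{proof}

The printed guarantee does hold for every $K$ with the following form of binary splitting \cite{ps,cn}. Give item $v$ the string of length $2L$ that consists of $\bb_v$ followed by $L$ zeros. The prefixes of these $n$ strings form a tree, rooted at the empty prefix, in which every vertex has at most two children. For each nonempty prefix $p$, draw $h(p)\in[8K]$ uniformly and independently. For $i\in[2L]$ and $j\in[8K]$, test $(i,j)$ contains the items whose prefix $p$ of length $i$ has $h(p)=j$. Say that $p$ \emph{passes} if test $(|p|,h(p))$ is positive.

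The decoder searches the tree depth first. It examines the children of the root and of every examined prefix that passes. It outputs the items whose full strings it examines and finds to pass. It aborts if it needs more than $9T$ examinations, where $T=2KL$.

\begin{theorem}\label{thm:split}
For all $1\le K\le n$, this scheme uses $16K\log_2n$ tests, decodes in time $\Oh(K\log n)$, and outputs exactly the set of defective items with probability at least $1-2/n^2$.
\end{theorem}
\begin{proof}
The bounds on tests and time hold by construction. Call a prefix \emph{defective} if it begins the string of a defective item, and \emph{clean} otherwise. Nonempty defective prefixes always pass, so every defective item is output unless the decoder aborts. Condition on the values of $h$ at these prefixes. This fixes all outcomes, and for each $i$ at most $K$ of the $8K$ tests $(i,j)$ are positive. The clean prefixes now pass independently, each with probability at most $1/8$.

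The last $L$ prefixes of a non-defective item are clean, and the item is output only if they all pass. So a false output has probability at most $n\,8^{-L}=n^{-2}$.

Suppose that the decoder aborts. There are at most $T$ nonempty defective prefixes, so it has examined at least $8T$ clean ones. Consider the first $8T$. At most $T$ defective prefixes have children, so at most $2T$ of these clean prefixes have a defective parent. Each of the others has a clean parent that was examined earlier and passed. Hence at least $3T$ of the first $8T$ clean examinations are passes. Given the past, each clean examination is a pass with probability at most $1/8$. So an abort has probability at most
\[
\binom{8T}{3T}8^{-3T}\le2^{8T-9T}=n^{-2K}\le n^{-2}.\qedhere
\]
\end{proof}

Every constant in Table~\ref{tab} has $6C(\eps)>36$, so these $16K\log_2n$ tests are well within the budget of \cite{saffron}.

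\section{Noisy Group Testing}\label{sec:noise}
The overview in \cite{saffron} also claims $\Oh(K\log n)$ tests and time, with high probability of success, when each outcome is flipped independently with a fixed probability $q<1/2$. This too follows from \eqref{eq:hard}.

Let $f$ be a binary code of constant rate $R$ for messages of $3L$ bits, with a decoder that runs in time $\Oh(L)$. Assume that its largest error probability $\eta$ on the binary symmetric channel with crossover probability $q$ tends to $0$ as $L\to\infty$. Expander codes have these properties at every rate below capacity \cite{bz}. Following \cite{saffron}, give item $v$ the signature $(f(\bw_v),\overline{f(\bw_v)})$. In the first round, decode $\bz$ at every node. Afterwards, unmask with $f(\bw_v)$ in place of $\bw_v$, and decode the result. In both cases, declare the item $u$ named by the decoded word if that word equals $\bw_u$.

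\begin{corollary}
Suppose that $r^d<\eps$ and that $K$ is large enough. This scheme uses at most $6CK\log_2 n/R$ tests and $\Oh(K\log n)$ time. With probability at least $1-(C+d)K/n^2-e^{-\Omega(K)}$, it outputs at least $(1-\eps)K$ defective items and no other item.
\end{corollary}
\begin{proof}
The bounds on time and on false declarations follow as in Lemma~\ref{lem:decoder}. We now condition on the noise as well, and there are at most $M+dK$ words to check.

At a singleton with item $u$, the word $\bz$ is $f(\bw_u)$ with independent bit flips of probability $q$. The same is true of the word obtained by unmasking $v$ at a doubleton shared by $u$ and $v$. Call a singleton or doubleton \emph{corrupt} if one of these one or two words is decoded wrongly. Given the design, nodes are corrupt independently, each with probability at most $2\eta$. Suppose that there is no false declaration. Then an easy item is missed only if it lies in a corrupt node or shares a doubleton with the item of a corrupt singleton. So each corrupt node costs at most $d$ easy items.

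Let $\delta=(\eps-r^d)/2$. Since $n\ge K$, we have $\eta\to0$ as $K\to\infty$. By McDiarmid's inequality, at most $\delta K/d$ nodes are corrupt, except with probability $e^{-\Omega(K)}$. Now apply \eqref{eq:hard} with $\eps-\delta$ in place of $\eps$.
\end{proof}

\section{Conclusion}
SAFFRON meets its published constants after two decoding rounds. A newly inserted item is found if it meets an empty node or a spare singleton, apart from an event of vanishing probability, and counting these nodes replaces density evolution. The failure bound $\Oh(K/n^2)$ holds for SAFFRON once $K$ exceeds a constant multiple of $\log n$, and fails when $K=o(\log n)$. Binary splitting with prolonged leaves attains it for every $K$, by two union bounds.

\end{document}
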